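\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Conservation laws with a rough flux]{Scalar conservation laws with a rough,
spatially dependent flux; a short proof of well-posedness and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lions, Perthame and Souganidis on the
existence, uniqueness and $L^1$-contraction of pathwise entropy solutions to scalar
conservation laws with a spatially dependent flux and one continuous driving path. All
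three follow from one inequality for a single kinetic function. The original proof
invokes an estimate on the characteristics that does not follow from the stated
$C^2$-assumption on the flux. We assume a weaker form of that estimate, which holds if
the flux is locally $C^{2,1}$. We also show that the assumption cannot be dropped: for
each $\alpha<1$, uniqueness fails for a $C^{2,\alpha}$ flux satisfying all the
hypotheses originally stated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Given a flux and a path
\begin{equation}\label{data}
\mathbf A\in C^2(\R^N\times\R;\R^N),\qquad W\in C([0,\infty);\R),\quad W(0)=0,
\end{equation}
we consider the problem
\begin{equation}\label{scl}
\begin{cases}
du+\dv\mathbf A(x,u)\circ dW=0 & \text{in }\R^N\times(0,\infty),\\
u(\cdot,0)=u^0\in(L^1\cap L^\infty)(\R^N).
\end{cases}
\end{equation}
Lions, Perthame and Souganidis \cite{LPS} defined pathwise entropy solutions of
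\eqref{scl} by testing the kinetic equation with functions transported along the
characteristics. Their main result is that these solutions contract in $L^1$, and so
are unique \cite[Theorem 4.1]{LPS}, and that they exist \cite[Theorem 5.1]{LPS}. The
purpose of this note is to prove this more simply.

\smallskip
\noindent The statement needs one correction. The last step of the contraction proof in
\cite{LPS} quotes a Lipschitz estimate for the velocity derivative of the
characteristics. This estimate involves third derivatives of the flux, which the
hypotheses do not control. We show that \emph{under the printed hypotheses alone the
uniqueness theorem is false}. We prove all the conclusions, in every dimension and for
every continuous path, after adding assumption \eqref{H} below. It is weaker than the
estimate used in \cite{LPS}, so every case covered by the argument given there is
covered here. We do not decide whether existence holds without \eqref{H}.

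\smallskip
\noindent The proof consists in showing that $\int f(1-f)$ cannot exceed its initial
value if $f$ solves the kinetic equation, takes values in $[0,1]$ and is nonincreasing
in the velocity. We test the equation with a mollification of $f$ itself. A one-line
commutator bound shows that this mollification is almost monotone, and nothing else has
to be estimated. Applied to the average of two solutions, the inequality is the
contraction. Applied to a weak limit of approximations, it gives existence.

\smallskip
\noindent The proof in \cite{LPS} differentiates the product of two regularized
solutions. This creates terms at zero velocity, which are cancelled by a second family
of test functions, and two error integrals in the doubled variables. These steps do not
occur here. Our existence proof needs neither the theory of entropy solutions for smooth
paths nor smooth barriers. Later work on several paths, by Gess and Souganidis
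\cite{GS}, Hofmanov\'a \cite{Hof} and Deya, Gubinelli, Hofmanov\'a and Tindel
\cite{DGHT}, combines doubling of variables with rough path theory. It assumes smoother
fluxes and is not affected by our example.

\smallskip
\noindent The ingredients have the following sources. Mollifying along the
characteristics, restarting on short time intervals, and the test function for the mass
of the kinetic measure are from \cite{LPS}. Generalized kinetic solutions and their
reduction are due to Perthame \cite{Pe}. We write them in terms of $\one_{\xi<u}$ and
treat their time continuity as Debussche and Vovelle \cite{DV} do; see also \cite{Hof}.
Averaging two solutions is a known device, used for example by Galimberti and Karlsen
\cite[Section 4.5]{GK}. The commutator is the one in DiPerna and Lions \cite{DL}. The
approximation is Brenier's transport-collapse scheme \cite{Br}, which Gess, Perthame and
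Souganidis \cite{GPS} adapted to rough fluxes.

\smallskip
\noindent The counterexample appears to be new. Entropy solutions are known to be
nonunique for non-Lipschitz characteristic fields \cite{GM} and in classes of unbounded
functions \cite{GSV}. In our example the field is $C^1$ and the solutions are bounded,
and the failure comes from the path, as in Davie's examples for differential equations
\cite{Da}. That oscillations of a path produce one-sided derivative bounds was shown, by
another method, by Gassiat and Gess \cite{GG}.

\subsection*{Organization of the paper}
Section~\ref{sec:kin} contains the assumptions and definitions, and
Section~\ref{sec:tech} three elementary lemmas. We prove contraction and uniqueness in
Section~\ref{sec:uniq} and existence in Section~\ref{sec:ex}. The counterexample, on
which nothing else depends, is in Section~\ref{sec:counter}.

\section{The kinetic equation and its solutions}\label{sec:kin}

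\noindent We write $z=(x,\xi)\in\R^{N+1}$ and $D=D_z$, and set
\[
\mathbf a=\p_\xi\mathbf A,\qquad b=\dv_x\mathbf A,\qquad V=(\mathbf a,-b).
\]
Integrals with no indicated measure are taken in $z$.

\subsection*{Assumptions}
The hypotheses stated in \cite{LPS} are \eqref{data} and
\begin{equation}\label{hyp}
b(x,0)=0,\qquad L:=\|DV\|_\infty<\infty .
\end{equation}
Since $\dv V=0$, the flow $\Phi_w=(X_w,\Xi_w)$, $w\in\R$, of $V$ is a group of measure
preserving $C^1$-diffeomorphisms. Gronwall's lemma and $|b|\le L|\xi|$ give
\begin{equation}\label{flow}
|D\Phi_w-I|\le e^{L|w|}-1,\qquad e^{-L|w|}\le\Xi_w(x,\xi)/\xi\le e^{L|w|}\quad(\xi\ne0).
\end{equation}
The additional assumption is that
\begin{equation}\label{H}\tag{H}
\lim_{w\to0}\Lip_B(\p_\xi\Phi_w)=0\quad\text{for every ball }B\subset\R^{N+1},
\end{equation}
where $\Lip_B$ is the Lipschitz constant on $B$. The estimate used at the end of
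\cite[Section 4]{LPS} is $\Lip_{\R^{N+1}}(\p_\xi\Phi_w)\le C|w|$, which implies
\eqref{H}. Assumption \eqref{H} also holds whenever $DV$ is locally Lipschitz, for
instance if $\mathbf A\in C^3$. Indeed, Gronwall's lemma applied to
$\p_wD\Phi_w=DV(\Phi_w)D\Phi_w$, $D\Phi_0=I$, then gives $\Lip_B(D\Phi_w)\le C_B|w|$
for $|w|\le1$.

\subsection*{Pathwise entropy solutions}
Transport along the characteristics is denoted by
\[
S_w\phi=\phi\circ\Phi_{-w},\qquad S_{s,t}=S_{W(t)-W(s)} .
\]
For a nonnegative measure $m$ in the variables $(z,t)$, the kinetic equation
$df+V\cdot Df\circ dW=\p_\xi m\,dt$ is understood as
\begin{equation}\label{K}\tag{K}
\int f(t)\,S_{s,t}\phi-\int f(s)\,\phi
=-\int_{\R^{N+1}\times[s,t)}\p_\xi(S_{s,r}\phi)(z)\,dm(z,r).
\end{equation}
The time marginal of $m$ is always called $\mu$. To $f$ we associate
$\chi=f-\one_{\xi<0}$, so that $f=\one_{\xi<u}$ corresponds to the usual kinetic
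function of $u$. The flow preserves $\{\xi<0\}$. Hence, for compactly supported $\phi$,
\eqref{K} holds for $f$ if and only if it holds for $\chi$.

\smallskip
\noindent The class of solutions in \cite[Definition 2.1 and Theorem 4.1]{LPS} is the
following.

\begin{definition}\label{def:sol}
A function $u\in L^\infty((0,T);(L^1\cap L^\infty)(\R^N))$ is a pathwise entropy
solution of \eqref{scl} if $u(t)\to u^0$ in $L^1$ as $t\to0$, and there is a measure
$m\ge0$ on $\R^{N+1}\times(0,T)$ with
\begin{equation}\label{meas}
\mu((0,T))\le C_T\|u^0\|_2^2,\qquad |\xi|\le\|u(t)\|_\infty\quad m\text{-a.e.},
\end{equation}
such that $\chi=\one_{\xi<u}-\one_{\xi<0}$ satisfies \eqref{K} for each
$\phi\in C_b^\infty(\R^{N+1})$, almost every $s$ and almost every $t>s$.
\end{definition}

\subsection*{Generalized solutions}
We work in a larger class, which is convex.

\begin{definition}
A generalized solution on $[0,T)$, $T\le\infty$, consists of measurable functions
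$f(t):\R^{N+1}\to[0,1]$ with $\p_\xi f(t)\le0$ and a measure $m\ge0$ on
$\R^{N+1}\times[0,T)$ such that, for all $0\le s<t<T$, $\mu([0,t))$ is finite and
\eqref{K} holds for every $\phi\in C^1_c(\R^{N+1})$.
\end{definition}

\section{Three technical lemmas}\label{sec:tech}

\noindent This section uses only \eqref{data} and \eqref{hyp}.

\subsection*{Mollification and monotonicity}
The field $E_w=(\p_\xi\Phi_{-w})\circ\Phi_w$ is continuous in $(w,z)$, and the chain
rule gives
\begin{equation}\label{E}
\p_\xi S_w\phi=S_w(E_w\cdot D\phi).
\end{equation}
By \eqref{flow}, assumption \eqref{H} implies that $\Lip_B(E_w)\to0$ as $w\to0$ for
every ball $B$. Let $\rho$ be a smooth even probability density supported in the unit
ball, let $\rho_\e$ be the associated mollifier, and put $C_0=\|D\rho\|_1$.

\begin{lemma}\label{lem:comm}
Let $0\le g\le1$ and $\p_\xi g\le\beta$, where $\beta$ is a constant, and let
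$h=S_{-w}g$. If $B$ contains the ball of radius $\e$ about $z$, then
\[
E_w(z)\cdot D(\rho_\e*h)(z)\le\beta+C_0\Lip_B(E_w).
\]
\end{lemma}

\begin{proof}
Put $n(y)=\rho_\e(z-y)$. By \eqref{E}, the left side equals
\[
-\int g\,\p_\xi S_wn+\int h(y)\,\big(E_w(y)-E_w(z)\big)\cdot Dn(y)\,dy .
\]
The first term is at most $\beta\int S_wn=\beta$, and the second is at most
$C_0\Lip_B(E_w)$.
\end{proof}

\subsection*{Exceptional times and weak limits}
By the group property, \eqref{K} holds for all $s<t$ and $\phi\in C_c^1$ if and only if
\begin{equation}\label{K0}
\int f(t)\,\phi=\int f(0)\,S_{t,0}\phi
-\int_{\R^{N+1}\times[0,t)}\p_\xi(S_{t,r}\phi)\,dm\qquad\text{for all }\phi\in C^1_c
\end{equation}
holds for all $t$.

\begin{lemma}\label{lem:lim}
{\rm(i)} Let $m\ge0$ have finite mass up to each time $t<T$. Suppose that $f(t)$ is
given, with $0\le f(t)\le1$, $\p_\xi f(t)\le0$ and \eqref{K0}, for $t=0$ and a dense
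set of times. Then weak-$\star$ limits from the left extend $f$ to a generalized
solution.

\noindent{\rm(ii)} Let $(f^n,m^n)$ satisfy \eqref{K0} at all times, for paths
$W^n\to W$ locally uniformly and fields $V^n\to V$ in $C^1_{\rm loc}$ with $DV^n$
uniformly bounded. Suppose that $0\le f^n\le1$, that $f^n(0)$ is independent of $n$,
and that $m^n\ge0$ with $\sup_n\mu^n([0,t))<\infty$ for $t<T$. Then, along a
subsequence, $m^n\to m$ vaguely and, whenever $\mu(\{t\})=0$, $f^n(t)$ has a
weak-$\star$ limit $f(t)$ satisfying \eqref{K0}.
\end{lemma}

\begin{proof}
The right side of \eqref{K0} is left continuous in $t$, which gives (i). In (ii), choose
a vaguely convergent subsequence of $m^n$. The flows and their first derivatives
converge locally uniformly, and the integrands in \eqref{K0} are continuous and
supported in a fixed compact set. So the right side converges if $\mu(\{t\})=0$.
\end{proof}

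\subsection*{Continuity in time}
A generalized solution cannot jump away from an indicator function.

\begin{lemma}\label{lem:cont}
Let $(f,m)$ be a generalized solution such that, locally in time, $m$ vanishes for large
$|\xi|$. If $f(t)=\one_{\xi<v(x)}$, then $\mu(\{t\})=0$ and $f(r)\to f(t)$ in
$L^1_{\rm loc}$ as $r\to t$.
\end{lemma}

\begin{proof}
Let $m_t$ be the part of $m$ at time $t$. By \eqref{K0}, $f(r)$ tends weak-$\star$ to
$f(t)$ as $r\uparrow t$, and to $f(t)+\p_\xi m_t$ as $r\downarrow t$. The second limit
has values in $[0,1]$. Thus $\p_\xi m_t$ is a bounded function, nonpositive for
$\xi<v(x)$ and nonnegative for $\xi>v(x)$. Integrating from $\xi=\pm\infty$ gives
$m_t\le0$, so $m_t=0$. The convergence is strong because
\begin{equation}\label{strong}
|g-f(t)|=(1-2f(t))(g-f(t))\qquad\text{whenever }0\le g\le1 .
\end{equation}
\end{proof}

\section{The contraction property and uniqueness}\label{sec:uniq}

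\subsection*{The result}
We prove the following.

\begin{theorem}\label{th:uniq}
Assume \eqref{data}, \eqref{hyp} and \eqref{H}. If $u_1$ and $u_2$ are pathwise entropy
solutions on $(0,T)$ with data $u_1^0$ and $u_2^0$, then, for almost every $t\in(0,T)$,
\begin{equation}\label{contr}
\|u_1(t)-u_2(t)\|_1\le\|u_1^0-u_2^0\|_1 .
\end{equation}
In particular, \eqref{scl} has at most one pathwise entropy solution.
\end{theorem}

\subsection*{The proof}
The theorem is a special case of an inequality for one function.

\begin{proposition}\label{prop}
Assume \eqref{data}, \eqref{hyp} and \eqref{H}. Every generalized solution satisfies,
for all $t_*<T$,
\[
\int f(t_*)(1-f(t_*))\le\int f(0)(1-f(0)).
\]
\end{proposition}

\begin{proof}
\emph{The set up.} Fix a cutoff $\psi\in C^1_c$ with $0\le\psi\le1=\psi(0)$, and put
\[
\psi_r=S_{0,r}\psi,\qquad \beta=\sup_{r\le t_*}\|\p_\xi\psi_r\|_\infty,\qquad
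G(r)=\int\psi_r^2f(r)(1-f(r)).
\]
Let the ball $B$ contain the unit neighborhoods of the supports of all $\psi_r$,
$r\le t_*$. Fix $s<t\le t_*$ and $\e<1$. For $r\in[s,t]$ write $E(r)=E_{W(r)-W(s)}$ and
\[
h_r=S_{r,s}(\psi_rf(r))=\psi_s\,S_{r,s}f(r),\qquad
G_\e(r)=\int h_r\,(\psi_s-\rho_\e*h_r).
\]
Since the flow preserves measure, $G_\e(r)\to G(r)$ as $\e\to0$. Put
$\ell=\sup_{s\le r\le t}\Lip_BE(r)$. We have $\p_\xi(\psi_rf(r))\le\beta$, so \eqref{E}
and Lemma~\ref{lem:comm} give, on the support of $\psi_s$,
\begin{equation}\label{two}
|E(r)\cdot D\psi_s|\le\beta,\qquad E(r)\cdot D(\rho_\e*h_r)\le\beta+C_0\ell .
\end{equation}

\smallskip
\noindent\emph{Testing the solution against itself.} Let $s\le r<r'\le t$ and
$k=\rho_\e*(h_r+h_{r'})$, so that $0\le k\le2$, and let $\phi=\psi_s(\psi_s-k)$. We use
that $\rho$ is even, and then \eqref{K} on $[r,r')$ with the test function
$S_{s,r}\phi$, to get
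\[
G_\e(r')-G_\e(r)=\int(h_{r'}-h_r)(\psi_s-k)
=-\int_{\R^{N+1}\times[r,r')}S_{s,\tau}\big(E(\tau)\cdot D\phi\big)\,dm(z,\tau).
\]
By \eqref{two},
\[
-E(\tau)\cdot D\phi=(k-2\psi_s)\,E(\tau)\cdot D\psi_s+\psi_s\,E(\tau)\cdot Dk
\le4\beta+2C_0\ell+o(1).
\]
The last term comes from replacing $E(\tau)$ by $E(r)$ and $E(r')$ in the two parts of
$Dk$, each of which is bounded by $C_0/\e$. For fixed $\e$ it tends to $0$ uniformly as
$r'-r\to0$, because $E$ is uniformly continuous on $[s,t]\times B$. We sum over a
partition of $[s,t]$, let its mesh tend to $0$, and then let $\e\to0$. This gives
\begin{equation}\label{short}
G(t)-G(s)\le(4\beta+2C_0\ell)\,\mu([s,t)).
\end{equation}

\smallskip
\noindent\emph{The conclusion.} By \eqref{H} and the uniform continuity of $W$ on
$[0,t_*]$, $\ell\to0$ uniformly as $t-s\to0$. Summing \eqref{short} over finer and
finer partitions of $[0,t_*]$ yields
\[
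G(t_*)\le G(0)+4\beta\,\mu([0,t_*)).
\]
Replace $\psi$ by $\psi(\cdot/R)$ and let $R\to\infty$. Then $\beta\to0$ by
\eqref{flow}, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:uniq}]
Let $f_i=\one_{\xi<u_i}$, with measure $m_i$. Approximating by a countable family of
smooth test functions, we see that \eqref{K} holds, for almost every $s$ and almost
every $t>s$, for all $\phi\in C^1_c$ at once. Letting $s\to0$ along a sequence gives
\eqref{K0} for almost every $t$. By Lemma~\ref{lem:lim}(i), $(f_i,m_i)$ is a generalized
solution after a change on a null set of times. Hence so is $f=\frac12(f_1+f_2)$, with
the measure $\frac12(m_1+m_2)$. At $t=0$ and at almost every $t$,
\[
\int f(1-f)=\frac14\int|f_1-f_2|=\frac14\|u_1-u_2\|_1 ,
\]
so Proposition~\ref{prop} gives \eqref{contr}.
\end{proof}

\section{The construction of solutions}\label{sec:ex}

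\subsection*{The approximation}
We alternate transport with a collapse to an indicator function. Let $t_i=i/n$ and
$f^n(0)=\one_{\xi<u^0}$. Given $f^n(t_i)$, define
\[
u_i=\int_\R\chi^n(t_i)\,d\xi,\qquad
m_i(x,\xi)=\int_{-\infty}^\xi\big(\one_{\eta<u_i(x)}-f^n(t_i)(x,\eta)\big)\,d\eta,
\]
and put $f^n(t)=S_{t_i,t}\one_{\xi<u_i}$ for $t_i<t\le t_{i+1}$. By induction and
\eqref{flow}, $0\le f^n\le1$, $\|\chi^n(t)\|_1\le\|u^0\|_1$, and $\chi^n(t)$ and $m_i$
are integrable and vanish for large $|\xi|$. Moreover $m_i\ge0$, since it is
nondecreasing for $\xi<u_i$ and nonincreasing for $\xi>u_i$. Transport leaves
$\int f^n(t)S_{0,t}\phi$ unchanged, and the collapse at $t_i$ adds $\p_\xi m_i$ to
$f^n$. Thus \eqref{K} holds exactly, with $m^n=\sum_im_i\,dz\otimes\delta_{t_i}$.

\subsection*{The limit}
At the end of the section we show that, for each $T$,
\begin{equation}\label{apriori}
\begin{cases}
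\mu^n([0,T))\le C_T\|u^0\|_2^2,\\
\chi^n\text{ and }m^n\text{ vanish where }t<T\text{ and }|\xi|>C_T\|u^0\|_\infty,
\end{cases}
\end{equation}
where $C_T$ depends only on $T$, $L$ and a modulus of continuity of $W$ on $[0,T]$.
Lemma~\ref{lem:lim}(ii) then provides a limit $f(t)$ outside a countable set of times.
It satisfies $\p_\xi f(t)\le0$, because $f^n(t)$ is a monotone function transported by a
map that tends to the identity. By Lemma~\ref{lem:lim}(i) we obtain a generalized
solution $(f,m)$ on $[0,\infty)$. It inherits \eqref{apriori} and the bound
$\|\chi(t)\|_1\le\|u^0\|_1$.

\subsection*{The result}
This limit is the solution.

\begin{theorem}\label{th:ex}
Assume \eqref{data}, \eqref{hyp} and \eqref{H}, and let
$u^0\in(L^1\cap L^\infty)(\R^N)$. There is $u\in C([0,\infty);L^1_{\rm loc})$ that is a
pathwise entropy solution on $(0,T)$ for every $T$ and satisfies \eqref{K} for all
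$s<t$. If $W^n\to W$ locally uniformly, the corresponding solutions converge to $u$ in
$L^1_{\rm loc}$ at every time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop}, each $f(t)$ takes only the values $0$ and $1$. Being
monotone, it equals $\one_{\xi<u(t)}$ with $u(t)=\int\chi(t)\,d\xi$, and
\[
\|u(t)\|_1\le\|u^0\|_1,\qquad \|u(t)\|_\infty\le C_T\|u^0\|_\infty\quad(t<T).
\]
By Lemma~\ref{lem:cont}, $\mu$ has no atoms and $u$ is continuous in $L^1_{\rm loc}$.
Together with the $L^1$-bound, this gives $u(t)\to u^0$ in $L^1$ as $t\to0$. Since
$\chi(t)$ is integrable and $\mu$ is locally finite, a cutoff extends \eqref{K} for
$\chi$ to all $\phi\in C^1_b$. The second condition in \eqref{meas} is checked below.

The solutions driven by the paths $W^n$ satisfy \eqref{apriori} with a common constant.
By Lemma~\ref{lem:lim} and the argument just given, every subsequence has a further
subsequence whose kinetic functions converge weak-$\star$, at all times, to that of a
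solution. This solution is $u$ by Theorem~\ref{th:uniq}, and the convergence is strong
by \eqref{strong}.
\end{proof}

\subsection*{The a priori bounds}
Let $(\chi,m)$ be one of the approximations. Since it has bounded support in $\xi$
locally in time, we may take $\phi=\theta(\xi)$ in \eqref{K}, with $\theta\in C^1$ odd
and nondecreasing. Choose $\delta>0$ such that $e^{L|W(t)-W(s)|}\le3/2$ whenever
$s\le t\le\min(s+\delta,T)$. For such $s$ and $t$, \eqref{flow} gives
$\p_\xi\Xi_{W(s)-W(t)}\ge1/2$, and hence
\[
\int\chi(t)\,\theta(\Xi_{W(s)-W(t)})
+\frac12\int_{\R^{N+1}\times[s,t)}\theta'(\Xi_{W(s)-W(r)})\,dm
\le\int\chi(s)\,\theta(\xi).
\]
Both integrands on the left are nonnegative. The choice $\theta(\xi)=\xi$ gives
\begin{equation}\label{L2}
\frac23\int\xi\chi(t)+\frac12\,\mu([s,t))\le\int\xi\chi(s).
\end{equation}
Next let $M(s)$ be the least number such that $\chi(s)=0$ for $|\xi|>M(s)$. Take
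$\theta=0$ on $[-M(s),M(s)]$ and $\theta'>0$ elsewhere. The right side vanishes, so
\begin{equation}\label{Linf}
\begin{cases}
M(t)\le e^{L|W(t)-W(s)|}M(s),\\
|\xi|\le e^{L|W(r)-W(s)|}M(s)\quad\text{for $m$-a.e. $(z,r)$ with }r\in[s,t).
\end{cases}
\end{equation}
Since $\int\xi\chi(0)=\frac12\|u^0\|_2^2$, iterating \eqref{L2} and \eqref{Linf}
$\lceil T/\delta\rceil$ times proves \eqref{apriori}.

\smallskip
\noindent The same computation now applies to the limit, for which
$M(t)=\|u(t)\|_\infty$. This function is lower semicontinuous and therefore, by
\eqref{Linf}, right continuous. So it is continuous outside a countable set, which is
$\mu$-null. Letting $s\uparrow r$ through the rationals in \eqref{Linf} gives the second
condition in \eqref{meas}.

\section{The failure of uniqueness for $C^{2,\alpha}$ fluxes}\label{sec:counter}

\subsection*{The result}
Assumption \eqref{H} cannot be removed from Theorem~\ref{th:uniq}, and the sufficient
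condition $\mathbf A\in C^{2,1}_{\rm loc}$ is sharp in the H\"older scale.

\begin{theorem}\label{th:counter}
Let $N=1$ and $0<\alpha<1$. There are a flux $A\in C^{2,\alpha}$ and a H\"older
continuous path $W$ satisfying \eqref{data} and \eqref{hyp}, and a datum
$u^0\in(L^1\cap L^\infty)(\R)$, for which \eqref{scl} has two pathwise entropy solutions
on $(0,2)$ that differ at almost every time.
\end{theorem}

\noindent One solution is a stationary jump at $x=0$, a line that no characteristic
crosses. The other is a limit of solutions with smooth fluxes, in which the oscillations
of $W$ flatten the jump.

\subsection*{The flux and the path}
Let $\psi\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$, equal to $1$ on
$[-\frac12,\frac12]$ and positive exactly on $(-1,1)$. The function
$\varphi_j(x)=\psi(2^jx)-\psi(2^{j+1}x)$ is nonnegative and supported in
$2^{-j-2}\le|x|\le2^{-j}$. Put $\varphi_{j,k}=\varphi_j$ for $j<k$ and
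$\varphi_{k,k}(x)=\psi(2^kx)$, so that $\sum_{j=i}^k\varphi_{j,k}(x)=\psi(2^ix)$. Define
\begin{align*}
A(x,\xi)&=\sum_{j=0}^\infty2^{-(2+\alpha)j}\varphi_j(x)\sin(2\pi2^j\xi),\\
A_k(x,\xi)&=\sum_{j=0}^k2^{-(2+\alpha)j}\varphi_{j,k}(x)\sin(2\pi2^j\xi).
\end{align*}
The derivatives of order $l$ of the $j$-th terms are $O(2^{(l-2-\alpha)j})$. Hence
$A\in C^{2,\alpha}$, the smooth fluxes $A_k$ tend to $A$ in $C^2_b$, and all of them
satisfy \eqref{hyp} with a common bound on $L$. Also $A_k=A$ for $|x|\ge2^{-k-1}$.

\smallskip
\noindent Choose $q\ge80$ so large that $\gamma=\log4/\log q$ satisfies
$\kappa:=1-\alpha-3\gamma>0$, and take the $\gamma$-H\"older Weierstrass function
\[
W(t)=\sum_{n\ge1}4^{-n}\sin(2\pi q^nt).
\]
On an interval of length $q^{-n}$ the $n$-th term oscillates by $2\cdot4^{-n}$. The
later terms together oscillate by at most $\frac23\,4^{-n}$, and the earlier ones by at
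most $\frac{8\pi}{q-4}\,4^{-n}\le\frac13\,4^{-n}$. So $W$ oscillates there by at least
$4^{-n}$. It follows that, for all $t\ge0$ and $0<h<1$,
\begin{equation}\label{osc}
\text{there is }s\in(t,t+h]\text{ such that }w:=W(s)-W(t)\text{ satisfies }
|w|=h^\gamma/8 .
\end{equation}

\subsection*{The proof}
We work with the datum $\one_{(0,1)}$ and adjust it in the last step.

\begin{proof}[The proof of Theorem~\ref{th:counter}]
\emph{The two candidates.} The flux $A$ vanishes on the lines $x=0$, $x=1$, $\xi=0$ and
$\xi=1$, so $V=(A_\xi,-A_x)$ is tangent to them. The unit square is therefore invariant,
and the constant-in-time function $\one_{(0,1)}$ is a solution with $m=0$.

Let $u_k$, with $f_k$, $\chi_k$ and $m_k$, be the solution constructed in
Section~\ref{sec:ex} for the flux $A_k$ and the same datum. The rectangle
$[-1,1]\times[0,1]$ is preserved by the flow of $A_k$ and by the collapse, so it carries
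$\chi_k$ and $m_k$. The bounds \eqref{apriori} are uniform in $k$. By
Lemma~\ref{lem:lim}, a subsequence converges to a generalized solution $(f,m)$ for the
flux $A$. Put $u(t)=\int\chi(t)\,d\xi$. We claim that, for almost every $t\in(0,2)$,
\begin{equation}\label{claim}
f(t)=\one_{\xi<u(t)}\qquad\text{and}\qquad u(t)\ne\one_{(0,1)} .
\end{equation}

Let $\mu_k^*(t)=\sup_{0<h<1}\mu_k([t,t+h))/h$. The Hardy--Littlewood maximal inequality
gives $|\{t\in(0,2):\mu_k^*(t)>K\}|\le C/K$, uniformly in $k$. By Fatou's lemma,
$\liminf_k\mu_k^*(t)<\infty$ for almost every $t$. Fix such a $t$ with $\mu(\{t\})=0$,
so that $f_k(t)\rightharpoonup f(t)$, and pass to a further subsequence along which
$\mu_k^*(t)$ is bounded. From now on constants may depend on $t$, but not on $k$.

\smallskip
\noindent\emph{A one-sided estimate.} Given $h$, take $s$ and $w$ from \eqref{osc}, and
let $E_w=(c,d)$ be the field in \eqref{E} for the flux $A_k$. It is divergence free, as
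one sees by integrating \eqref{E}. Let $0\le p\in C_c^\infty(\R\times(0,1))$ be such
that $c$ has a constant sign $\sigma=\pm1$ on the support of $p$. Put $n=p/|c|$ and
\[
\phi=E_w\cdot Dn=\sigma\p_xp+\p_\xi(nd).
\]
By monotonicity, $\int f_k(s)S_w\phi=\int f_k(s)\,\p_\xi S_wn\ge0$. So \eqref{K} on
$[t,s)$ gives $-\int f_k(t)\phi\le Ch\|D\phi\|_\infty$, and therefore
\begin{equation}\label{oneside}
-\sigma\int f_k(t)\,\p_xp\le\int_\R\sup_\xi|nd|\,dx+Ch\,\|D(E_w\cdot Dn)\|_\infty .
\end{equation}

To use this, note that for any smooth flux $H$ the quantities $E_w$ and $c/w$ are smooth
in $(w,z)$, and $c/w=-H_{\xi\xi}$ at $w=0$. Thus, on a compact set where
$H_{\xi\xi}\ne0$ and for all small $w\ne0$,
\begin{equation}\label{smooth}
c\text{ has the sign of }-wH_{\xi\xi},\quad\text{and}\quad
E_w\text{ and }w/c\text{ are bounded in }C^2 .
\end{equation}
The bounds and the range of $w$ depend only on $H$ near that set.

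\smallskip
\noindent\emph{The limit is an indicator function.} For $0<|x|<1$,
$A_{\xi\xi}(x,\cdot)$ is a nonzero trigonometric polynomial. So almost all of
$(-1,1)\times(0,1)$ is covered by open rectangles $I\times J$ whose closures lie in
$\{0<|x|<1,\ 0<\xi<1,\ A_{\xi\xi}\ne0\}$. Near such a closure $A_k=A$ for large $k$.
Fix $0\le\lambda\in C_c^\infty(J)$, and put
\[
U_k=\int_\R f_k(t)\lambda\,d\xi,\qquad U_k^\e=\rho_\e*U_k,
\]
where $\rho_\e$ is now a mollifier on $\R$. Apply \eqref{oneside} and \eqref{smooth}
with $p=\rho_\e(y-x)\lambda(\xi)$, $y\in I$, and $h=\e^3$. For small $\e$ this gives
$\sigma(U_k^\e)'\le C/|w|\le C\e^{-3\gamma}$ on $I$, with $\sigma$ independent of $y$.
As $U_k$ is bounded, $\|(U_k^\e)'\|_{L^1(I)}\le C\e^{-3\gamma}$. Both $U_k^\e$ and
$U_k^{\e/2}$ are therefore within $C\e^{1-3\gamma}$ of $\rho_\e*\rho_{\e/2}*U_k$ in
$L^1(I')$, for $I'\Subset I$. Summing over dyadic scales, we get
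\[
\|U_k-U_k^\e\|_{L^1(I')}\le C\e^{1-3\gamma}.
\]
Hence the weakly convergent sequence $U_k$ converges in $L^1_{\rm loc}(I)$. Since
$\lambda$ is arbitrary, the mollifications of $f_k(t)$ in $\xi$ at a fixed small scale
$\eta$ converge strongly on any given compact subset of $I\times J$. By monotonicity
they are within $C\eta$ of $f_k(t)$ in $L^1$. So $f_k(t)\to f(t)$ strongly there, which
proves the first part of \eqref{claim}.

\smallskip
\noindent\emph{The jump disappears.} For $2\le j\le k$ let
$H(z)=2^{(2+\alpha)j}A_k(2^{-j}z)$, and let $\Sigma$ be the support of
$\varphi_{j,k}(2^{-j}\cdot)$. The field $E^H$ of this flux is related to that of $A_k$
by
\[
E_w(z)=E^H_{w'}(2^jz),\qquad w'=2^{-\alpha j}w .
\]
Within distance $1/8$ of $\Sigma\times\R$, the function $H$ is $4$-periodic in $\xi$ and
depends on $(j,k)$ only through $\min(k-j,3)$. On $\Sigma\times\R$ it is a combination
of $\sin\pi\xi$, $\sin2\pi\xi$ and $\sin4\pi\xi$ whose coefficients are nonnegative
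functions of $x$ with no common zero. Hence
\[
\mp H_{\xi\xi}>0\quad\text{on }\ \Sigma\times(\pm P),\qquad
P=[\tfrac1{16},\tfrac18]+2\mathbb Z,
\]
and \eqref{smooth} holds on these sets uniformly in $j$ and $k$.

Let $\lambda\ge0$ be smooth, $2$-periodic, supported in $P$ and of mean one. Take
$h=8^{-j}$ and
\[
p=\varphi_{j,k}(x)\,\lambda(\pm2^j\xi)\,\one_{0<\xi<1},
\]
where $\pm$ is the sign of $w$. This function is smooth, because $\lambda$ vanishes near
$2\mathbb Z$. For $j$ larger than a constant we have $\sigma=1$ and, on the support of
$p$, $|D^lE_w|\le C2^{lj}$ and $|D^ln|\le C2^{lj}/|w'|$ for $l\le2$. So the right side
of \eqref{oneside} is at most $C2^{-j}/|w'|\le C2^{-\kappa j}$. On the left we use
$\int_0^v\lambda(\pm2^j\xi)\,d\xi=v+O(2^{-j})$ and $\|\varphi_{j,k}'\|_1\le4$. The
result is
\[
-\int_\R u_k(t)\,\varphi_{j,k}'\,dx\le C2^{-\kappa j}.
\]
Summing over $i\le j\le k$ and letting $k\to\infty$, we find, for all large $i$,
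\[
-\int_\R u(t)\,\frac{d}{dx}\big[\psi(2^ix)\big]\,dx\le C2^{-\kappa i}.
\]
With $\one_{(0,1)}$ in place of $u(t)$ the left side equals $1$ for every $i$. This
completes the proof of \eqref{claim}.

\smallskip
\noindent\emph{The conclusion.} By Lemma~\ref{lem:cont}, $\mu(\{0\})=0$ and
$u(t)\to\one_{(0,1)}$ in $L^1$ as $t\to0$. The supports are compact, so \eqref{K} holds
for $\chi$ with all $\phi\in C_b^\infty$. Finally, add $2\cdot\one_{(2,3)}$ to the datum
and to both solutions. This does not affect \eqref{K}, since $A=0$ for $x\ge1$. The
supremum of each solution is now $2$ at all times, while $m$ is carried by
$0\le\xi\le1$, so \eqref{meas} holds. Both functions thus satisfy
Definition~\ref{def:sol}, and by \eqref{claim} they differ at almost every time.
\end{proof}

\noindent Stopping the path and both solutions at a time where \eqref{claim} holds gives
an example on $(0,\infty)$ with a measure of finite total mass.

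\end{document}
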